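# A one-page proof that Sobolev extension does not imply homogeneous Sobolev extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koskela, Mishra and Zhu constructed a bounded domain in $\mathbb R^n$ that is a $(W^{1,p},W^{1,q})$-extension domain for all $p>q^*$, but is not an $(L^{1,p},L^{1,q})$-extension domain for $p\le n$. We give a short, elementary proof of their theorem. Our domain is a solid of revolution, and the extension is one reflection multiplied by one cut-off. In two further sections we settle the remaining finite exponents: for $1\le q\le p<\infty$, the two classes of bounded extension domains coincide exactly when $p\le q^*$.

## 1. Introduction

Throughout, $n\ge2$. We put $q^*=nq/(n-q)$ for $1\le q<n$ and $q^*=\infty$ for $q\ge n$. The space $L^{1,p}(\Omega)$ consists of all $u\in L^1_{\rm loc}(\Omega)$ with $\nabla u\in L^p(\Omega)$, and has the seminorm $\|\nabla u\|_{L^p(\Omega)}$. A domain $\Omega\subset\mathbb R^n$ is an *$(X,Y)$-extension domain* if every $u\in X(\Omega)$ has an extension $Eu\in Y(\mathbb R^n)$ with $\|Eu\|_Y\le C\|u\|_X$, where $C$ does not depend on $u$.

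### Known results

Herron and Koskela [HK] proved that bounded $(W^{1,p},W^{1,p})$- and $(L^{1,p},L^{1,p})$-extension domains are the same for $1<p<\infty$. The main theorem of Koskela, Mishra and Zhu [KMZ1] shows that this can fail when the two exponents differ.

> **Theorem** [KMZ1, Theorem 1.1]. Let $1\le q<n/2$. There is a bounded domain in $\mathbb R^n$ that is a $(W^{1,p},W^{1,q})$-extension domain for every $q^*<p\le\infty$, but is not an $(L^{1,p},L^{1,q})$-extension domain for $1\le q<p\le n$.

Their domain is a box with infinitely many hourglasses attached. The proof of the extension property uses Whitney decompositions, reflected cubes, chains of cubes, a partition of unity, a count of exceptional cubes near the necks, a density theorem, and Jones's extension theorem [J]. The same paper proves that the two classes coincide if $q\le p<q^*$ or $n<q\le p\le\infty$.

The sequel [KMZ2] uses mushroom domains, with several reflections and cut-offs, to give counterexamples for
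$$1\le q<n-1,\qquad \frac{(n-1)q}{n-1-q}<p<\infty .$$
This threshold is larger than $q^*$, so that construction does not recover the theorem above. The case $n-1\le q<n$ is left open there. I know of no proof of the theorem other than the original one.

### What is new

The main contribution is the proof, in Section 2, of the following statement. It contains the theorem above.

**Theorem 1.** *There is a bounded domain $\Omega\subset\mathbb R^n$ with the following properties.*

*(a) One linear extension operator maps $W^{1,p}(\Omega)$ boundedly into $W^{1,q}(\mathbb R^n)$ for all $1\le q<n$ and $q^*<p\le\infty$.*

*(b) Some $U\in L^{1,n}(\Omega)$ is not integrable over $\Omega$. Consequently $\Omega$ is not an $(L^{1,p},L^{1,q})$-extension domain for any $1\le p\le n$ and any $q\ge1$.*

The simplification comes from placing all the necks on one axis. The domain is then a solid of revolution with a Lipschitz profile $g$, and a single formula extends functions from all of it. Part (a) follows from Hölder's inequality, because $g^{-\alpha}$ is integrable for every $\alpha<1$. Part (b) holds because the integral of $g^{-1}$ is very large at each neck. None of the tools of [KMZ1] listed above is needed.

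The idea of narrow necks goes back to Nikodym [N], and conical necks are used in [KMZ1]. Reflecting and cutting off in each cross-section is a known device for cusps; see [MP] and [KZ]. We prove the version we need. Section 2 assumes only the basic calculus of Sobolev functions: the product rule, even reflection in a hyperplane, bi-Lipschitz changes of variables, and the characterization by absolute continuity on lines (see [Z, Chapter 2]).

Sections 3 and 4 are not needed for Theorem 1. They prove the following two results.

**Theorem 2.** *Let $1\le q\le p\le\infty$. Every bounded $(L^{1,p},L^{1,q})$-extension domain is a $(W^{1,p},W^{1,q})$-extension domain. The converse holds if $p<q^*$, if $q>n$, or if $p=q^*<\infty$.*

The endpoint $p=q^*$ appears to be new. The other cases are the remaining results of [KMZ1].

**Theorem 3.** *Let $n<p<\infty$. There is a bounded domain in $\mathbb R^n$ that is a $(W^{1,p},W^{1,q})$-extension domain for every $q\ge 1$ with $q^*<p$, but is not an $(L^{1,p},L^{1,q})$-extension domain for any $q\ge1$.*

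This gives counterexamples for every $q<n$, including the range left open in [KMZ2]. Together, the three theorems give:

**Corollary.** *For $1\le q\le p<\infty$, the bounded $(W^{1,p},W^{1,q})$- and $(L^{1,p},L^{1,q})$-extension domains in $\mathbb R^n$ coincide if and only if $p\le q^*$.*

We do not decide whether the classes coincide when $p=\infty$ and $q\le n$.

## 2. Proof of Theorem 1

Write points of $\mathbb R^n$ as $(t,y)\in\mathbb R\times\mathbb R^{n-1}$, and let $\omega$ be the volume of the unit ball of $\mathbb R^{n-1}$. Functions of $t$ are also regarded as functions of $(t,y)$. The positive constants $c,C$ never depend on the function being extended or on the index $k$.

### The reflection

A *profile* is a Lipschitz function $f:\mathbb R\to[0,1]$ that is positive on $(0,1)$ and zero elsewhere. It defines the bounded domain
$$\Omega_f=\{(t,y):|y|<f(t)\}.$$
Put
$$\sigma(t,y)=\Big(t,\ (2f(t)-|y|)\frac y{|y|}\Big),\qquad \theta(t,y)=3-\frac{2|y|}{f(t)},$$
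and define
$$R_fu=\begin{cases}u&\text{in }\Omega_f,\\ \theta\cdot(u\circ\sigma)&\text{in }A=\{f(t)<|y|<\tfrac32f(t)\},\\ 0&\text{elsewhere.}\end{cases}$$

**Lemma.** *Let $1\le q<\infty$. If $u\in W^{1,q}(\Omega_f)$ and $u/f\in L^q(\Omega_f)$, then $R_fu\in W^{1,q}(\mathbb R^n)$ and*
$$\|R_fu\|_{W^{1,q}(\mathbb R^n)}\le C\big(\|\nabla u\|_{L^q(\Omega_f)}+\|u/f\|_{L^q(\Omega_f)}\big).$$

*Proof.* On the shell $\{\frac12f<|y|<\frac32f\}$, the map $\sigma$ is a locally Lipschitz involution. There $|D\sigma|\le C$, because $f'$ and $f/|y|$ are bounded. Since $\sigma^{-1}=\sigma$, its Jacobian is also bounded away from zero. Moreover $\sigma$ preserves $t$ and maps $A$ into $\Omega_f$. On $A$ we have $0\le\theta\le1\le 1/f$ and $|\nabla\theta|\le C/f$, so
$$|R_fu|+|\nabla R_fu|\le C\big(|\nabla u|+|u|/f\big)\circ\sigma\qquad\text{a.e. in }A.$$
A change of variables gives the estimate, once we know that $R_fu$ is weakly differentiable across the null set $\partial A$.

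Near a point where $|y|=f(t)>0$, use the bi-Lipschitz coordinates $t$, $y/|y|$ and $s=|y|-f(t)$. In these coordinates $\sigma$ is $s\mapsto-s$, so $R_fu$ is the even reflection of $u$ times the Lipschitz function $\min(\theta,1)$. Near a point where $|y|=\frac32f(t)>0$, we have $R_fu=\max(\theta,0)\,(u\circ\sigma)$. Thus $R_fu$ is locally in $W^{1,q}$ away from the two tips $(0,0)$ and $(1,0)$. As $n\ge2$, almost every line parallel to a coordinate axis misses the tips. The characterization by absolute continuity on lines now gives $R_fu\in W^{1,q}(\mathbb R^n)$. ∎

### The domain

Let $\varepsilon_0=0$ and $\varepsilon_k=2^{-k}e^{-k!}$ for $k\ge1$. Define
$$g(t)=\inf_{k\ge0}\big(|t-2^{-k}|+\varepsilon_k\big)\quad\text{for }0\le t\le1,$$
and $g=0$ elsewhere. The terms in the infimum are $1$-Lipschitz, are positive on $(0,1)$, and tend to $t$ as $k\to\infty$. Also $g(1)=0$. Hence $g$ is a profile, and $g(t)\le t$ on $[0,1]$.

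We take $\Omega=\Omega_g$. It is a string of double cones joined by necks of radius $\varepsilon_k$.

For $k\ge1$ and $t\in I_k=(2^{-k},2^{1-k})$, let $d(t)=\operatorname{dist}(t,\partial I_k)$. Then
$$d(t)\le g(t)\le t-2^{-k}+\varepsilon_k .$$
The lower bound gives $\int_{I_k}g^{a-1}\,dt\le C2^{-ka}$ for $0<a<1$. Since $g\le1$, it follows that
$$\int_0^1g^{a-1}\,dt<\infty\qquad\text{for every }a>0.\tag{1}$$
The upper bound gives
$$L_k:=\int_{I_k}\frac{dt}{g}\ \ge\ \log\frac{2^{-k}}{\varepsilon_k}=k!\,.\tag{2}$$
For $k\ge2$ the number $L_k$ is finite, since $g>0$ on $\overline{I_k}$.

### Proof of (a)

Define $r$ by $1/r=1/q-1/p$. The condition $p>q^*$ says exactly that $r<n$. By (1),
$$\int_\Omega g^{-r}=\omega\int_0^1g^{\,n-r-1}\,dt<\infty .$$
The Lemma and Hölder's inequality therefore give
$$\|R_gu\|_{W^{1,q}(\mathbb R^n)}\le C\big(\|\nabla u\|_{L^p(\Omega)}+\|1/g\|_{L^r(\Omega)}\|u\|_{L^p(\Omega)}\big)\le C\|u\|_{W^{1,p}(\Omega)}.$$

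### Proof of (b)

Let $h=0$ on $I_1$, and let $h=2^{kn}/(L_k\,g)$ on $I_k$ for $k\ge2$. Put
$$U(t,y)=\int_t^1h(s)\,ds .$$
This function is nonnegative and locally Lipschitz in $\Omega$. By (2),
$$\int_\Omega|\nabla U|^n=\omega\int_0^1h^ng^{n-1}\,dt=\omega\sum_{k\ge2}2^{kn^2}L_k^{1-n}<\infty .$$
For $k\ge2$ we have $\int_{I_k}h=2^{kn}$, so $U\ge2^{kn}$ on the part of $\Omega$ where $t\in I_{k+1}$. That part has volume at least $\omega\int_{I_{k+1}}d^{\,n-1}\,dt=c\,2^{-kn}$. Summing over $k$ gives $\int_\Omega U=\infty$.

Since $\Omega$ is bounded, $U$ belongs to $L^{1,p}(\Omega)$ for every $p\le n$, and it has no locally integrable extension to $\mathbb R^n$. In particular it has no extension in any $L^{1,q}(\mathbb R^n)$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

Away from the endpoint we follow the approach of [HK] and [KMZ1], through compactness and a Poincaré inequality. At the endpoint we use Maz'ya's truncation method [M].

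Let $\Omega$ be a bounded domain, and fix balls $D\Subset\Omega\Subset B$. Write $u_S$ for the mean of $u$ over $S$.

**Homogeneous extension implies Sobolev extension.** Let $u\in W^{1,p}(\Omega)$, and let $F$ be an extension with $\|\nabla F\|_{L^q(\mathbb R^n)}\le C\|\nabla u\|_{L^p(\Omega)}$. Since $F_\Omega=u_\Omega$, the Poincaré inequality in $B$ gives
$$\|F-u_\Omega\|_{L^q(B)}\le C\|\nabla F\|_{L^q(B)}.$$
So $\eta F$ is the required extension, for a fixed $\eta\in C_c^\infty(B)$ equal to $1$ on $\Omega$.

**The converse.** Let $E:W^{1,p}(\Omega)\to W^{1,q}(\mathbb R^n)$ be a bounded extension operator, not necessarily linear. It suffices to prove
$$\|u-u_D\|_{L^p(\Omega)}\le C\|\nabla u\|_{L^p(\Omega)}\qquad\text{for }u\in W^{1,p}(\Omega).\tag{3}$$
Indeed, apply (3) to the truncations $\max(-m,\min(u,m))$ and let $m\to\infty$. This gives (3) for all $u\in L^{1,p}(\Omega)$, and then $E(u-u_D)+u_D$ is the required extension.

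Suppose (3) fails. Then there are $u_j\in W^{1,p}(\Omega)$ with
$$\|u_j\|_{L^p(\Omega)}=1,\qquad (u_j)_D=0,\qquad\|\nabla u_j\|_{L^p(\Omega)}\le1/j .$$
Apply the Rellich–Kondrachov theorem to $Eu_j$ in $B$. After passing to a subsequence, $u_j$ converges in $L^1(\Omega)$ and almost everywhere. The limit has zero gradient and zero mean on $D$, so it is $0$. If $p<q^*$ or $q>n$, the embedding $W^{1,q}(B)\subset L^p(B)$ is compact. Then $u_j\to0$ in $L^p(\Omega)$, a contradiction.

It remains to treat $p=q^*<\infty$. For fixed $a\ge0$, dominated convergence gives $\min(|u_j|,a)\to0$ in $L^p(\Omega)$. For fixed $j$, we have $\min(|u_j|,a)\to|u_j|$ in $L^p(\Omega)$ as $a\to\infty$. So we can choose indices $j_k$ and levels $0=a_0<a_1<\cdots$ inductively so that
$$\|T_k(u_{j_k})\|_{L^p(\Omega)}\ge\tfrac12,\qquad\text{where } T_k(s)=\min(|s|,a_k)-\min(|s|,a_{k-1}).$$

Fix $N$, and put $w=\max_{k\le N}|u_{j_k}|$ and $F=Ew$. Then $\int_\Omega(|w|^p+|\nabla w|^p)\le2N$. For $k\le N$ we have $T_k(F)\ge T_k(u_{j_k})$ in $\Omega$. The Sobolev inequality for $T_k(F)\in W^{1,q}(\mathbb R^n)$ gives
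$$2^{-q}\le\|T_k(F)\|_{L^{q^*}(\mathbb R^n)}^q\le C\int_{\{a_{k-1}<|F|<a_k\}}|\nabla F|^q .$$
The sets of integration are disjoint. Summing over $k\le N$ yields
$$N\le C\|\nabla F\|^q_{L^q(\mathbb R^n)}\le CN^{q/p},$$
with $C$ independent of $N$. Since $q<p$, this is false for large $N$. ∎

## 4. Proof of Theorem 3

We keep $g$, $I_k$, $d$, $L_k$ and $U$ from Section 2, and sharpen the cones to cusps. Put
$$\gamma=\frac{p-1}{n-1}>1,\qquad f(t)=t\,\big(g(t)/t\big)^\gamma\quad\text{for }0<t<1,$$
and $f=0$ elsewhere. Since $g(t)\le t$, we have $f\le g$ and $|f'|\le2\gamma$. Thus $f$ is a profile, $\Omega_f\subset\Omega_g$, and
$$f^{n-1}=t^{n-p}g^{p-1}\ge g^{p-1}\qquad\text{on }(0,1).\tag{4}$$
On the middle third $J_k$ of $I_k$ we have $g(t)/t\ge1/6$, so $f\ge c2^{-k}$ there. We show that $\Omega_f$ has the required properties.

**No homogeneous extension.** By (4) and (2),
$$\int_{\Omega_f}|\nabla U|^p\le\omega\sum_{k\ge2}2^{k(p-n)}\,2^{knp}\,L_k^{1-p}<\infty .$$
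For $k\ge2$, the part of $\Omega_f$ where $t\in J_{k+1}$ has volume at least $c2^{-kn}$, and $U\ge2^{kn}$ there. Hence $U\in L^{1,p}(\Omega_f)\setminus L^1(\Omega_f)$, and $U$ has no locally integrable extension.

**Sobolev extension.** As is customary for cusps [MP], we extend the cross-sectional mean separately. Let $q^*<p$ and $\|u\|_{W^{1,p}(\Omega_f)}=1$. Put
$$v(t)=\frac1\omega\int_{|z|<1}u(t,f(t)z)\,dz .$$
By the chain rule, $v$ has a locally absolutely continuous representative on $(0,1)$, and $|v'(t)|$ is at most $C$ times the mean of $|\nabla u|$ over the cross-section at $t$. Jensen's inequality, and the Poincaré inequality in each cross-section, give
$$\int_0^1\big(|v|^p+|v'|^p\big)f^{n-1}\,dt\le C,\qquad\|(u-v)/f\|_{L^p(\Omega_f)}\le C.\tag{5}$$

Since $v$ depends only on $t$, it is also defined on the larger domain $\Omega_g$. Set
$$Eu=R_f(u-v)+R_gv .$$
This is linear in $u$ and equals $u$ on $\Omega_f$. By (5) and the Lemma, the first term is bounded in $W^{1,q}(\mathbb R^n)$. For the second term, the Lemma reduces the claim to
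$$\int_0^1\big(|gv'|^q+|v|^q\big)\,g^{n-q}\,d\mu\le C,\qquad\text{where }d\mu=\frac{dt}{g}.\tag{6}$$

By (4) and (5), $\|gv'\|_{L^p(\mu)}\le C$. By (1), every positive power of $g$ is $\mu$-integrable. So Hölder's inequality bounds the term of (6) that contains $v'$.

For the other term, use (5) to choose $s_k\in J_k$ with $|v(s_k)|\le C2^{kn/p}$. For $t\in I_k$ let
$$\lambda(t)=\log\big(2^{-k}/d(t)\big)\ge\log2 .$$
Since $g\ge d$, the interval between $t$ and the midpoint of $I_k$ has $\mu$-measure at most $\lambda(t)-\log2$. The interval between the midpoint and $s_k$ has $\mu$-measure at most $\log\frac32$. Hölder's inequality gives
$$|v(t)|\le|v(s_k)|+\|gv'\|_{L^p(\mu)}\,\lambda(t)^{1-1/p}\le C2^{kn/p}\lambda(t).$$

Let $b=\min(1,n-q)>0$. On $I_k$ we have $d\le g\le2^{1-k}$, and hence $g^{n-q-1}\le C2^{-k(n-q-b)}d^{\,b-1}$. Substituting $s=2^kd(t)$ on each half of $I_k$, we obtain
$$\int_{I_k}|v|^qg^{n-q}\,d\mu\le C\,2^{-k(n-q-nq/p)}\int_0^{1/2}\Big(\log\frac1s\Big)^qs^{b-1}\,ds .$$
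The last integral is finite, and $n-q-nq/p>0$ because $p>q^*$. Summing over $k$ proves (6). ∎

## References

[HK] D. A. Herron and P. Koskela, *Uniform, Sobolev extension and quasiconformal circle domains*, J. Anal. Math. 57 (1991), 172–202.

[J] P. W. Jones, *Quasiconformal mappings and extendability of functions in Sobolev spaces*, Acta Math. 147 (1981), 71–88.

[KMZ1] P. Koskela, R. Mishra and Z. Zhu, *Sobolev versus homogeneous Sobolev extension*, arXiv:2411.11470.

[KMZ2] P. Koskela, R. Mishra and Z. Zhu, *Sobolev versus homogeneous Sobolev extension II*, J. Math. Sci. (2026), doi:10.1007/s10958-026-08269-7; arXiv:2507.07072.

[KZ] P. Koskela and Z. Zhu, *The extension property for domains with one singular point*, arXiv:2110.07565.

[M] V. Maz'ya, *Sobolev Spaces with Applications to Elliptic Partial Differential Equations*, 2nd ed., Springer, 2011.

[MP] V. G. Maz'ya and S. V. Poborchi, *Differentiable Functions on Bad Domains*, World Scientific, 1997.

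[N] O. Nikodym, *Sur une classe de fonctions considérée dans l'étude du problème de Dirichlet*, Fund. Math. 21 (1933), 129–150.

[Z] W. P. Ziemer, *Weakly Differentiable Functions*, Springer, 1989.
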